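\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator{\SLE}{SLE}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}

\title{SLE partition functions on Riemann surfaces: smoothness by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat proved that the total mass of the $\SLE_\kappa$ measure ($\kappa\leq4$) on a homotopy class of paths in a bordered Riemann surface is smooth on Teichm\"uller space whenever it is locally bounded, and that it satisfies the level two Virasoro null vector equation. We give a short proof of this theorem which uses neither hypoellipticity nor any other regularity theory for partial differential equations.

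The partition function satisfies an exact mean value identity over small random slits. Averaging over finitely many Gaussian coordinates of the driving function shows that it is smooth. The null vector equation is then the second order Taylor expansion of the same identity.
\end{abstract}

\tableofcontents

\section{Introduction}

A highest-weight vector for the Virasoro algebra, with central charge and weight
$$c=\frac{(6-\kappa)(3\kappa-8)}{2\kappa},\qquad h=\frac{6-\kappa}{2\kappa},$$
has a singular descendant at level two, obtained by applying
$$\Delta_{2,1}=L_{-1}^2-\frac4\kappa L_{-2}.$$
Conformal Field Theory predicts that this descendant vanishes for the boundary field which creates an $\SLE_\kappa$ curve \cite{BB,FK}. Dub\'edat \cite{Dub} proved this on arbitrary bordered Riemann surfaces. The aim of this note is to give a simpler proof. Throughout, $\kappa\in(0,4]$.

\paragraph{Partition functions.}
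Let $\Sigma$ be a bordered surface with marked boundary points $X,Y$. Chordal $\SLE$ in the simply connected subdomains of $\Sigma$, weighted by Brownian loop masses, defines a measure on simple paths from $X$ to $Y$. Let ${\mc Z}_0$ be the mass of one homotopy class, and let $s$ be the determinant of the Laplacian raised to the power $-c/2$. The Virasoro generators act on ${\mc Z}_0s$ by regluing a half-disk at $X$. The main theorem of \cite{Dub} (Theorem \ref{Thm:main} below) says that if ${\mc Z}_0$ is locally bounded, then it is smooth and $\Delta_{2,1}({\mc Z}_0s)=0$.

The proof in \cite{Dub} computes $L_{-2}s$ by analytic surgery, builds an auxiliary diffusion on Teichm\"uller space, and verifies H\"ormander's bracket condition \cite{Hor} for its generator. It then applies Bony's solution of the Dirichlet problem and Harnack inequality \cite{Bony}. None of these steps is needed here.

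\paragraph{Mean values.}
We imitate the proof that a function with the mean value property is smooth and harmonic. Removing an initial piece of the curve, of size $r$, amounts to regluing by its Loewner map $G^r$. The loop masses that this produces equal the very ratio of determinants by which $L_n$ is defined, so neither quantity has to be computed. One obtains
$${\mc Z}_0=\E\,\Pi_{G^r}{\mc Z}_0,$$
where $\Pi_g$ is the regluing operator whose derivatives at $g=\id$ are the $L_n$'s.

The first $p$ Laurent coefficients of $G^r$ move $\Sigma$ in every direction of Teichm\"uller space, for some finite $p$. They are also polynomials in the Gaussian coordinates of the driving function. Hence, outside an event of probability $\theta$, an ordinary integration by parts gives $k$ derivatives at a cost $C_\theta r^{-pk}$. The exponent does not depend on $\theta$. So the exceptional event can be handled by applying the identity again at scale $r/2$, and so on: for small $\theta$ the resulting series converges geometrically. No tail estimate is required. Once ${\mc Z}_0$ is known to be smooth, the null vector equation is the coefficient of $r^2$ in the identity.

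Section 2 describes regluing, and Section 3 treats determinants and the Virasoro generators. Section 4 proves the mean value identity, smoothness and the null vector equation, in this order. We take definitions from \cite{Dub}, but none of its results. The classical facts that we use are stated as (T1)--(T2), (D1)--(D2), (H) and (S1)--(S2).

\paragraph{Discussion.}
Later treatments of smoothness have mostly kept H\"ormander's theorem. Peltola and Wu \cite{PW} use it for multiple $\SLE$s in simply connected domains. Karrila and Viitasaari \cite{KV} prove a general theorem of this kind: by means of a slowed-down diffusion and its smooth transition densities, they show that locally bounded martingale observables are weak solutions, to which H\"ormander's theorem applies.

The arguments known to us that avoid hypoellipticity concern special geometries. Annuli are treated by Feynman--Kac formulae in \cite{Zhan,Law}; see also \cite{JL2}. Jahangoshahi and Lawler \cite{JL} obtain $C^2$ regularity for multiple $\SLE$s in simply connected domains, for $\kappa<4$, from a boundary estimate for the curves. Local boundedness is a separate question. It is a hypothesis here exactly as in \cite{Dub}, where it is verified for $c\leq0$; see \cite{Law,AB} for further finiteness results.

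Several ideas below are borrowed. The measures and the determinant ratio are those of \cite{KS,Law,Dub}. Lemma \ref{Lem:span} is the Virasoro uniformization of \cite{Kon,BS}. Lemma \ref{Lem:loop} follows \cite{DubGFF}. The path decomposition and the semicontinuity argument of Section \ref{ss:part} are adapted from \cite{Dub}. The final expansion is a version of the group-theoretic computation of Bauer and Bernard \cite{BB}. Integration by parts in the noise goes back to Malliavin and Bismut \cite{Mal,Bis}, and balancing its cost against a small remainder is in the spirit of \cite{FP,BC}. What we have not found elsewhere is the argument of Section \ref{ss:smooth}, in which the polynomial structure of the Loewner coefficients and an iteration over scales replace hypoellipticity.

\section{Riemann surfaces}

This section fixes coordinates on Teichm\"uller space and describes the deformations at $X$.

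\subsection{Teichm\"uller space}

Let $\Sigma$ be a compact connected Riemann surface with non-empty boundary. It carries two marked boundary points $X\neq Y$, and possibly further marked points, called spectators. Its Teichm\"uller space ${\mc T}$ is the set of complex structures on $\Sigma$, modulo diffeomorphisms isotopic to the identity relative to the marked points. Spectators, and jets marked at them, affect neither ${\mc Z}_0$ nor the operators $L_n$. We may therefore add some, and assume that $\Sigma$ has no infinitesimal automorphism and that $d=\dim{\mc T}\geq1$.

Local coordinates at $X$ and $Y$ take values in $\overline\H$ and vanish at these points. A function of the surface and of two such coordinates has \emph{weight $h$} if replacing either coordinate $z$ by $\tilde z$ multiplies it by $(d\tilde z/dz)(0)^{-h}$. Such a function is a section of a line bundle on ${\mc T}$. In the notation of \cite{Dub}, the factor of this bundle at $X$ is $|T^{-1}\Sigma|^{\otimes h}$.

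We use two standard facts \cite{AhB,ES,Gar}.
\begin{itemize}
\item[(T1)] A smooth finite-dimensional family of smooth Beltrami coefficients defines a smooth map to ${\mc T}$. If the coefficients vanish near $X,Y$ and coordinates are fixed there, it defines a smooth map to the space of surfaces with marked $1$-jets at $X,Y$.
\item[(T2)] The cotangent space $T^*_\Sigma{\mc T}$ consists of the meromorphic quadratic differentials $q$ that are real along $\partial\Sigma$ and have at most simple poles, located at marked points. The pairing with an infinitesimal Beltrami coefficient $\beta$ is $\Re\int_\Sigma\beta q$.
\end{itemize}

Let $E$ be any closed disk in the interior of $\Sigma$. A differential $q$ that annihilates every smooth $\beta$ supported in $E$ vanishes on $E$, hence everywhere. So there are smooth $\beta_1,\dots,\beta_d$ supported in $E$ such that the surfaces $\Sigma_u$ with Beltrami coefficients $\sum_iu_i\beta_i$, for small $u\in\R^d$, form a chart of ${\mc T}$ around $\Sigma$. We call it a \emph{chart supported in $E$}. Keeping the coordinates at $X,Y$ fixed, we regard a function $f$ of weight $h$ as a function $f(u)=f(\Sigma_u)$.

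\subsection{Regluing and Virasoro uniformization}\label{ss:reglue}

Fix a local coordinate $z$ at $X$. For small $\rho>0$, it identifies a neighborhood $N$ of $X$, at positive distance from the other marked points, with $\{z\in\overline\H:|z|<4\rho\}$. Let ${\mc B}$ be the real Banach space of bounded holomorphic functions $g$ on $\{\rho<|z|<4\rho\}$ with $g(\bar z)=\overline{g(z)}$, and set
$$e_m(z)=z^{1-m}\in{\mc B},\qquad m\geq1.$$
Let $\chi_0$ be a smooth radial function, equal to $0$ for $|z|\leq\frac32\rho$ and to $1$ for $|z|\geq2\rho$. If $g\in{\mc B}$ is close to $\id$, then
$$\hat g=z+\chi_0\cdot(g-z)$$
embeds the half-disk $\{|z|\leq3\rho\}$ in $\overline\H$. Let $\Sigma_g$ be $\Sigma$ with the complex structure for which $\hat g$ is holomorphic on this half-disk, the structure being unchanged elsewhere. This is the surface obtained by regluing a half-disk along $g$. Since $\hat g=z$ near $X$, it still carries the coordinate $z$. The same construction on $\H$, viewed as a closed disk, gives $\H_g$.

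Two cases can be made explicit.
\begin{itemize}
\item \emph{Translations.} If $g=z-\eps$, the map $\hat g+\eps$ extends by the identity to an isomorphism from $(\Sigma_g,X,z)$ to $(\Sigma,z^{-1}(\eps),z-\eps)$.
\item \emph{Slits.} Let $\eta$ be a simple arc growing from $0$ in $\H\cap\{|z|<\rho\}$. Let $G:\H\setminus\eta\to\H$ be the conformal map with $G(z)=z+O(1)$ at infinity that sends the tip to $0$. By reflection $G\in{\mc B}$. If $G$ is close to $\id$, then $\hat G^{-1}\circ G$ extends by the identity to an isomorphism from $(\Sigma\setminus\eta,\mathrm{tip},G\circ z)$ to $(\Sigma_G,X,z)$.
\end{itemize}
In both cases the same map works for $\H$, and it is the identity outside $\{|z|<2\rho\}$.

\begin{Lem}\label{Lem:span}
For some $p\geq3$, the vectors $\frac{d}{d\eps}\big|_{\eps=0}\Sigma_{z+\eps e_m}$, $1\leq m\leq p$, span $T_\Sigma{\mc T}$.
\end{Lem}
\begin{proof}
The $m$-th vector has Beltrami coefficient $\bar\partial(\chi_0e_m)$. Write $q=\sum_{j\geq-1}q_jz^jdz^2$ on $N$, with real $q_j$. By reflection and Stokes' formula, the pairing of $q$ with the $m$-th vector is a non-zero constant times $q_{m-2}$. If it vanishes for all $m\geq1$, then $q=0$. So these vectors span, and finitely many of them suffice.
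\end{proof}

\section{Determinants and Virasoro generators}

We express a ratio of determinants through loop masses, and then write the Virasoro generators as derivatives of a smooth family of operators.

\subsection{Loop measures and determinants}

Give a bordered surface a smooth conformal metric. Let $p_t$ be the Dirichlet heat kernel and ${\mathbb W}_{t,x}$ the law of the Brownian bridge of duration $t$ from $x$ to $x$. The loop measure is
$$\nu_\Sigma=\int_0^\infty\frac{dt}t\int_\Sigma p_t(x,x)\,{\mathbb W}_{t,x}\,dA(x).$$
As a measure on unrooted, unparameterized loops it is conformally invariant, and its restriction to the loops in a subdomain is the loop measure of that subdomain \cite{LW}. We write $\nu_\Sigma(F;F')$ for the mass of the loops that meet both $F$ and $F'$.

If $T$ denotes the duration of a loop, the $\zeta$-function of the Dirichlet Laplacian satisfies
\begin{equation}\label{eq:zeta}
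\Gamma(\sigma)\zeta(\sigma)=\int T^\sigma d\nu_\Sigma,\qquad\Re\sigma>1.
\end{equation}
It continues analytically to $\sigma=0$. The determinant is $e^{-\zeta'(0)}$, and we set $s(\Sigma)=e^{\frac c2\zeta'(0)}$. This depends on the metric, in the following way.
\begin{itemize}
\item[(D1)] $\zeta'(0)$ is smooth along smooth finite-dimensional families of metrics \cite{RS,BFK}.
\item[(D2)] Under a conformal change of metric, $\zeta'(0)$ changes by integrals, over $\Sigma$ and $\partial\Sigma$, of local expressions in the two metrics (the Polyakov--Alvarez formula \cite{Alv}).
\end{itemize}

In the next lemma, a surface cut along an arc is completed by its prime ends to a bordered surface, which may be disconnected.

\begin{Lem}\label{Lem:loop}
Let $\Sigma,\Sigma'$ be bordered surfaces with a common relatively open subset $V$. Let $\eta\subset V$ be a compact simple arc, with one or both endpoints on the boundary and otherwise in the interior. Suppose that the metrics of $\Sigma,\Sigma'$ agree on $V$, that those of $\Sigma\setminus\eta,\Sigma'\setminus\eta$ agree on $V\setminus\eta$, and that cutting changes the metrics only in a compact set $V'$ with $\eta\subset V'\subset V$. Then
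$$\frac{s(\Sigma\setminus\eta)\,s(\Sigma')}{s(\Sigma)\,s(\Sigma'\setminus\eta)}
=\exp\Big(-\frac c2\big[\nu_\Sigma(\eta;\Sigma\setminus V)-\nu_{\Sigma'}(\eta;\Sigma'\setminus V)\big]\Big).$$
\end{Lem}
\begin{proof}
Form the corresponding alternating sum of the four identities \eqref{eq:zeta}. Loops contained in $V$ cancel between primed and unprimed surfaces. Loops that leave $V$ and avoid $V'$ cancel between cut and uncut surfaces.

The remaining loops have diameter bounded below. For some $a>0$, their mass is $O(e^{-a/t})$ on $\{T\leq t\}$ by the Gaussian bound, and $O(e^{-at})$ on $\{T\geq t\}$, $t\geq1$, since the first Dirichlet eigenvalue is positive. Their contribution is thus entire in $\sigma$. As $1/\Gamma(\sigma)=\sigma+O(\sigma^2)$, the alternating sum of the $\zeta'(0)$ equals the alternating sum of the masses of these loops. Cutting removes exactly those that meet $\eta$.
\end{proof}

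\subsection{Virasoro generators}

Sections of the determinant bundle ${\mc L}^{\otimes c}$ are products $fs$, where $f$ does not depend on the metric. Such a section is smooth when $f$ is. For $g$ close to $\id$, put
$$\Lambda(\Sigma,g)=\frac{s(\Sigma_g)\,s(\H)}{s(\Sigma)\,s(\H_g)}.$$
Here the metrics of $\Sigma$ and $\H$ agree on $N$, so do those of $\Sigma_g$ and $\H_g$, and regluing changes the metrics only in a compact subset of $N$. By (D2), $\Lambda$ does not depend on these choices. For a function $f$ of the marked surface and of jets at $X,Y$, set
$$(\Pi_gf)(\Sigma)=\Lambda(\Sigma,g)\,f(\Sigma_g).$$
The generators of \cite[Section 4.1]{Dub} are, by definition,
\begin{equation}\label{eq:Ln}
L_n(fs)=s\,\frac d{d\eps}\Big|_{\eps=0}\Pi_{z-\eps z^{n+1}}f.
\end{equation}
For a translation we can pull the metrics back by the isomorphism of Section \ref{ss:reglue}. Hence $\Lambda=1$, and $\Pi_{z-\eps}f=f(\Sigma,z^{-1}(\eps),z-\eps)$. Since translations form a group,
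\begin{equation}\label{eq:L11}
L_{-1}^2(fs)=s\,\frac{d^2}{d\eps^2}\Big|_{\eps=0}\Pi_{z-\eps e_1}f.
\end{equation}
For a slit, pulling back the metrics and applying Lemma \ref{Lem:loop} gives
\begin{equation}\label{eq:slit}
\Lambda(\Sigma,G)=\exp\Big(-\frac c2\big[\nu_\Sigma(\eta;\Sigma\setminus N)-\nu_\H(\eta;\H\setminus N)\big]\Big).
\end{equation}

Now take a chart $(\Sigma_u)$ supported in a disk disjoint from $\overline N$, so that $z$ is a coordinate on $N$ for every $\Sigma_u$. On functions of weight $h$ we have
\begin{equation}\label{eq:Pi}
(\Pi_gf)(u)=w(u,g)\,f(\Phi(u,g)).
\end{equation}
Here $\Phi(u,g)\in\R^d$ is the position of $(\Sigma_u)_g$ in the chart, and $w>0$ is $\Lambda(\Sigma_u,g)$ times the factors that compare the $1$-jets at $X$ and $Y$. In particular $\Phi(u,\id)=u$ and $w(u,\id)=1$.

\emph{The maps $\Phi$ and $w$ are $C^\infty$ near $(0,\id)$ in $\R^d\times{\mc B}$.} Indeed, along a smooth finite-dimensional family of pairs $(u,g)$, the Beltrami coefficient of $(\Sigma_u)_g$ varies smoothly. So do suitable metrics: on $N$, use $|dz|^2$ before regluing, and $|d\hat g|^2$ after regluing, interpolated to $|dz|^2$ in $\{2\rho<|z|<3\rho\}$ by a fixed cutoff. By (T1) and (D1), $\Phi$ and $w$ are smooth along the family. It remains to apply a fact of calculus \cite{Hain}:
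\begin{itemize}
\item[(H)] A function on an open subset of a Banach space is $C^\infty$ if its composition with every smooth map from every $\R^n$ into that subset is $C^\infty$.
\end{itemize}

\section{$\SLE$ measures}

After recalling the measures, we establish the mean value identity and deduce the theorem from it.

\subsection{Chordal $\SLE$ and localization}

Let $W/\sqrt\kappa$ be a standard Brownian motion, with law $\P$, and let
$$\partial_tg_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z.$$
This chain is generated by a simple curve in $\H$ \cite{RoS}. For $M\geq1$, stop it at
$$\tau=\tau_M=1\wedge\inf\{t:|W_t|=M\},$$
and put $G=g_\tau-W_\tau$. If $|z|\geq4M$, the equation gives $|g_t(z)-z|\leq M$ for $t\leq\tau$. This uses only $|W|\leq M$, so it also holds for complex driving functions. The stopped curve therefore lies in $\{|z|<4M\}$, and outside this disk $|G-z|\leq2M$ and
\begin{equation}\label{eq:coef}
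G=z+\sum_{m\geq1}a_me_m,\qquad a_1=-W_\tau,\quad a_2=2\tau,\quad|a_m|\leq(4M)^m.
\end{equation}
By Brownian scaling,
$$G^r(z)=rG(z/r)=z+\sum_{m\geq1}a_mr^me_m$$
is also the slit map of an $\SLE_\kappa$ at a stopping time. We always take $4Mr\leq\rho/2$. Then $G^r\in{\mc B}$ and $\|G^r-\id\|\leq2Mr$.

For a simply connected $(D,X,Y)$, let $\mu_D$ be the law of chordal $\SLE_\kappa$ multiplied by $H_D(X,Y)^h$, where $H_D$ is the Poisson excursion kernel. Its mass has weight $h$. We use two properties of these measures.
\begin{itemize}
\item[(S1)] (Restriction \cite{LSW,LW}.) If $D'\subset D$ agrees with $D$ near $X$ and $Y$, then
$$d\mu_{D'}(\gamma)=\ind_{\gamma\subset D'}\,e^{\frac c2\nu_D(\gamma;D\setminus D')}d\mu_D(\gamma).$$
\item[(S2)] (Markov property in a chart.) Let $z$ identify a simply connected neighborhood $V$ of $X$ in $D$, away from $Y$, with a neighborhood of $0$ in $\overline\H$. Split $\gamma$ at a stopping time into an initial arc $\eta$ and a remainder $\gamma'$. On the event $\eta\subset V$,
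$$d\mu_D(\gamma)=\exp\Big(-\frac c2\big[\nu_D(\eta;D\setminus V)-\nu_\H(\eta;\H\setminus V)\big]\Big)\,d\P(\eta)\,d\mu_{D\setminus\eta}(\gamma'),$$
where the coordinate at the tip is $z$ followed by the slit map of $\eta$.
\end{itemize}
Property (S2) is the domain Markov property combined with the density formula of \cite[Proposition 5.3]{LSW}, in the form of \cite[Proposition 3]{Dual}. The coefficient $c/2$ is the one that goes with our normalization of $\nu$, as in \cite{Law}; some earlier references write $c$ in its place.

A \emph{tube} is a simply connected, relatively open subset $D$ of $\Sigma$ containing $X$ and $Y$. Consider the simple paths from $X$ to $Y$ that meet $\partial\Sigma$ only at their ends. Every such path lies in a tube, and by separability countably many tubes suffice. The measure $\mu_\Sigma$ on these paths is defined by
\begin{equation}\label{eq:loc}
\ind_{\gamma\subset D}\,d\mu_\Sigma(\gamma)=e^{-\frac c2\nu_\Sigma(\gamma;\Sigma\setminus D)}d\mu_D(\gamma)\qquad\text{for every tube }D.
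\end{equation}
These prescriptions are consistent by (S1), since a path that lies in two tubes lies in a smaller tube contained in both.

\subsection{Partition function and mean value identity}\label{ss:part}

Fix a simple path $\gamma_0$ from $X$ to $Y$. Let ${\mc Z}_0(\Sigma)$ be the $\mu_\Sigma$-mass of the paths homotopic to $\gamma_0$. It has weight $h$.

\begin{Lem}\label{Lem:borel}
${\mc Z}_0$ is lower semicontinuous on ${\mc T}$, hence Borel.
\end{Lem}
\begin{proof}
Take a chart supported in a disk $E$, and metrics that vary smoothly with $u$, and only in $E$. A path $\gamma$ that avoids $E$ lies in a tube $D$ that avoids $E$. By \eqref{eq:loc} and Lemma \ref{Lem:loop} with $V=D$, on such paths
$$\frac{d\mu_{\Sigma_u}}{d\mu_\Sigma}(\gamma)=\frac{s(\Sigma_u\setminus\gamma)\,s(\Sigma)}{s(\Sigma_u)\,s(\Sigma\setminus\gamma)}.$$
By (D1) this tends to $1$ as $u\to0$. By Fatou's lemma, the lower limit of ${\mc Z}_0$ at $\Sigma$ is at least the mass of the paths homotopic to $\gamma_0$ that avoid $E$. Now let $E$ shrink towards a boundary point other than $X,Y$. Each path eventually avoids $E$, so Fatou's lemma applies once more.
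\end{proof}

\begin{Prop}\label{Prop:mean}
In the chart of \eqref{eq:Pi}, there is a neighborhood of $u=0$ on which, for every $M\geq1$ and all $r$ small enough depending on $M$,
\begin{equation}\label{eq:mean}
{\mc Z}_0=\E\,\Pi_{G^r}{\mc Z}_0.
\end{equation}
\end{Prop}
\begin{proof}
Write $\Sigma$ for $\Sigma_u$. Split each path into $\eta$ and $\gamma'$ at the stopping time that defines $G^r$, read in the coordinate $z$. Let $D$ be a tube, and let $V$ be the component of $X$ in $D\cap N$. It is simply connected, and it contains $\eta$ if $\gamma\subset D$. Sorting loops by the sets they meet, we find
\begin{align*}
\nu_\Sigma(\gamma;\Sigma\setminus D)&=\nu_\Sigma(\eta;\Sigma\setminus D)+\nu_{\Sigma\setminus\eta}(\gamma';\Sigma\setminus D),\\
\nu_\Sigma(\eta;\Sigma\setminus D)+\nu_D(\eta;D\setminus V)-\nu_\H(\eta;\H\setminus V)&=\nu_\Sigma(\eta;\Sigma\setminus N)-\nu_\H(\eta;\H\setminus N).
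\end{align*}
Insert (S2) in \eqref{eq:loc}. Then use these two identities, \eqref{eq:slit}, and \eqref{eq:loc} for the tube $D\setminus\eta$ of $\Sigma\setminus\eta$. On $\{\gamma\subset D\}$ we obtain
$$d\mu_\Sigma(\gamma)=\Lambda(\Sigma,G^r)\,d\P(\eta)\,d\mu_{\Sigma\setminus\eta}(\gamma').$$
Neither side depends on $D$, so this holds on all paths. The isomorphism $\Sigma\setminus\eta\to\Sigma_{G^r}$ is the identity outside a half-disk. Hence $\gamma$ is homotopic to $\gamma_0$ if and only if the image of $\gamma'$ is. Integrating over this class gives \eqref{eq:mean}.
\end{proof}

\subsection{Smoothness}\label{ss:smooth}

\paragraph{Loewner coefficients.}
Let $p$ be as in Lemma \ref{Lem:span}. Choose a basis $\varphi_1,\dots,\varphi_{p-1}$ of the polynomials of degree at most $p-1$ that vanish at $0$, with $\varphi_j'$ orthonormal in $L^2[0,1]$. On $[0,1]$ write
$$W=\tilde W+P,\qquad P=\sum_j\xi_j\varphi_j,\qquad\xi_j=\int_0^1\varphi_j'\,dW.$$
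The $\xi_j$ are independent centered Gaussians of variance $\kappa$, and they are independent of $\tilde W$. Let $a_m=a_m(\tilde W,\xi)$ be the Laurent coefficients of $g_1-W_1$. They agree with those of \eqref{eq:coef} when $\tau=1$. Since $a_2=2$ is constant, we omit it and set
$$J(\tilde W,\xi)=\det\frac{\partial(a_1,a_3,\dots,a_p)}{\partial(\xi_1,\dots,\xi_{p-1})}.$$

\begin{Lem}\label{Lem:jac}
For every continuous $\tilde W$, the $a_m$ and $J$ are polynomials in $\xi$, and $J$ is not the zero polynomial. In particular $J\neq0$ almost surely.
\end{Lem}
\begin{proof}
Write $g_t=z+\sum_{n\geq0}b_n(t)z^{-n-1}$, so that $a_{n+2}=b_n(1)$. The Loewner equation reads
$$\sum_n\dot b_nz^{-n}=2\Big(1-Wz^{-1}+\sum_ib_iz^{-i-2}\Big)^{-1}.$$
Thus $\dot b_n-2W^n$ is a combination of monomials $W^jb_{i_1}\cdots b_{i_l}$ with $l\geq1$ and $j+i_1+\dots+i_l=n-2l$. By induction, $b_n(t)$ is a polynomial in $\xi$, equal to $2\int_0^tP^n$ plus terms of lower degree. So the homogeneous part of $J$ of highest possible degree is the Jacobian of
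$$P\longmapsto\Big(-P(1),\ 2\int_0^1P,\ \dots,\ 2\int_0^1P^{p-2}\Big).$$
It does not vanish at $P(t)=t$. Indeed, an element $Q$ of the kernel of the differential there vanishes at $0$ and $1$, and is orthogonal to all polynomials of degree at most $p-3$. One of these is $Q/(t(1-t))$, so $Q=0$.
\end{proof}

\paragraph{Splitting the average.}
From now on ${\mc Z}_0$ is locally bounded. Fix $k\geq1$. For a ball $B$, let $\|f\|_{k,B}$ be the $W^{k,\infty}(B)$ norm of a continuous function $f$. If it is finite, then $f$ is $C^{k-1}$. By Arzel\`a--Ascoli, a bound on this norm passes to pointwise limits.

Choose $\delta>0$ so that ${\mc Z}_0$ is bounded and \eqref{eq:mean} applies on $U=\{|u|<2\delta\}$. We also require that, for $u\in U$ and $\|g-\id\|\leq\delta$, the derivatives of $\Phi$ and $w$ up to order $k+1$ be bounded, and that the vectors $\partial_g\Phi(u,g)e_m$, $m\leq p$, span $\R^d$ uniformly. This is possible by Lemma \ref{Lem:span} and continuity. There is then $A\geq1$ such that, for these $g$ and for balls $B,B'\subset U$ with $\Phi(B,g)\subset B'$,
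\begin{equation}\label{eq:A}
|\Phi(u,g)-u|\leq A\|g-\id\|,\qquad\sup_B|\Pi_gf|\leq A\sup_{B'}|f|,\qquad\|\Pi_gf\|_{k,B}\leq A\|f\|_{k,B'}.
\end{equation}
Set
$$\theta=2^{-pk-1}/A.$$
Let $\psi:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. Put
$$\chi=\ind_{\sup|\tilde W|\leq K}\ \psi\Big(\frac{|\xi|^2+J^{-2}}K\Big).$$
By Lemma \ref{Lem:jac}, we can fix $K$ so large that $\E(1-\chi)\leq\theta$. Next fix $M\geq1$ such that $\sup|W|<M$ whenever $\sup|\tilde W|\leq K$ and $\xi$ is a complex vector with $|\xi|^2\leq4K$. In particular, $\tau_M=1$ on the support of $\chi$.

Finally, to make the second coefficient vary, let $\lambda$ be independent of $W$, with a smooth density supported in $[\frac12,1]$. Define
$$\sS_rf=\E\big[\chi\,\Pi_{G^{\lambda r}}f\big],\qquad\sR_rf=\E\big[(1-\chi)\,\Pi_{G^{\lambda r}}f\big].$$
For small $r$, \eqref{eq:mean} gives ${\mc Z}_0=\sS_r{\mc Z}_0+\sR_r{\mc Z}_0$. The operator $\sR_r$ satisfies the last two bounds of \eqref{eq:A} with $A\theta$ in place of $A$. The operator $\sS_r$ is regularizing:

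\begin{Lem}\label{Lem:ibp}
There are $C,r_0>0$ such that, for $r\leq r_0$ and every bounded Borel function $f$ on $\R^d$,
$$\|\sS_rf\|_{k,U}\leq Cr^{-pk}\sup|f|.$$
\end{Lem}
\begin{proof}
Condition on $\tilde W$, with $\sup|\tilde W|\leq K$. The remaining variable is $y=(\lambda,\xi)\in\R^p$. All bounds below hold on the support of $\chi$, uniformly in $\tilde W$, $u\in U$ and small $r$.

Set $x_m=\lambda^ma_m$, so that $G^{\lambda r}=z+\sum_mx_mr^me_m$. The bound \eqref{eq:coef} holds for complex $\xi$ with $|\xi|^2\leq4K$. Cauchy's estimates then give
$$|\partial_y^\alpha x_m|\leq C_\alpha m^{|\alpha|}(4M)^m,$$
and show that $J$ and $\chi$ have bounded derivatives in $\xi$.

Since $x_2=2\lambda^2$, the Jacobian of $y\mapsto(x_1,\dots,x_p)$ is $\pm4J$ times a power of $\lambda$. It is bounded away from $0$. Hence the coordinate vector fields $\partial_{x_1},\dots,\partial_{x_p}$ are well defined in $y$-space, and have bounded derivatives of every order. For $m\leq p$,
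$$r^{-m}\partial_{x_m}G^{\lambda r}=e_m+\sum_{l>p}r^{l-m}(\partial_{x_m}x_l)\,e_l=e_m+O(r)\quad\text{in }{\mc B},$$
and the same estimate holds for the $y$-derivatives of the error term.

Let $\Psi(u,y)=\Phi(u,G^{\lambda r})$, and let $v$ be the $d\times p$ matrix with columns
$$r^{-m}\partial_{x_m}\Psi=\partial_g\Phi(u,G^{\lambda r})\big(e_m+O(r)\big).$$
It is bounded in $C^k$ as a function of $(u,y)$, and for small $r$ the matrix $vv^{\mathsf T}$ is uniformly positive definite. Therefore
$$\partial_{u_i}\Psi=\sV_i\Psi,\qquad\text{where}\quad\sV_i=\sum_{m\leq p}\big(v^{\mathsf T}(vv^{\mathsf T})^{-1}\partial_{u_i}\Psi\big)_m\,r^{-m}\partial_{x_m}.$$
Each $\sV_i$ is a vector field in $y$ whose coefficients are $O(r^{-p})$ in $C^k$.

The conditional expectation defining $\sS_rf(u)$ is $\int\phi\cdot(f\circ\Psi)\,dy$, where $\phi(u,y)$ is the product of $\chi$, $w(u,G^{\lambda r})$ and the density of $y$. The function $\phi$ is bounded in $C^k$, and its support in $y$ lies in a fixed compact set. For smooth $f$ we have $\partial_{u_i}(f\circ\Psi)=\sV_i(f\circ\Psi)$, so
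$$\partial_{u_i}\int\phi\cdot(f\circ\Psi)\,dy=\int\big(\partial_{u_i}\phi-\operatorname{div}_y(\phi\sV_i)\big)\,(f\circ\Psi)\,dy.$$
Apply this up to $k$ times, at a cost $O(r^{-p})$ each time, and average over $\tilde W$. This proves the bound for smooth $f$.

The functions $f:\R^d\to[-1,1]$ with $\|\sS_rf\|_{k,U}\leq Cr^{-pk}$ form a class that is closed under pointwise limits. It contains the smooth ones, hence all Borel ones.
\end{proof}

\begin{Prop}\label{Prop:smooth}
If ${\mc Z}_0$ is locally bounded, then it is smooth.
\end{Prop}
\begin{proof}
Decrease $r_0$ so that $4AMr_0\leq\delta$ and \eqref{eq:mean} holds for $r\leq r_0$. Put $r_j=2^{-j}r_0$, and let $B_j\subset U$ be the ball centered at $0$ of radius $\delta+2AM(r_0+\dots+r_{j-1})$. By \eqref{eq:A}, the values of $\sS_{r_j}f$ and $\sR_{r_j}f$ on $B_j$ depend only on those of $f$ on $B_{j+1}$. Let $Z={\mc Z}_0\ind_U$, which is bounded and Borel. Then $Z=\sS_{r_j}Z+\sR_{r_j}Z$ on $B_j$, and so on $B_0$
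$$Z=\sum_{j=0}^{n-1}\sR_{r_0}\cdots\sR_{r_{j-1}}\sS_{r_j}Z+\sR_{r_0}\cdots\sR_{r_{n-1}}Z.$$
The last term is at most $(A\theta)^n\sup|Z|$, which tends to $0$. By Lemma \ref{Lem:ibp}, the $j$-th term of the sum has norm $\|\cdot\|_{k,B_0}$ at most
$$(A\theta)^j\,Cr_j^{-pk}\sup|Z|=2^{-j}\,Cr_0^{-pk}\sup|Z|.$$
These bounds are summable, so ${\mc Z}_0$ is $C^{k-1}$ on $B_0$. Both $k$ and the base point $\Sigma$ were arbitrary.
\end{proof}

\subsection{Null vector equation}

It remains to expand \eqref{eq:mean} in $r$.

\begin{thm}[Dub\'edat \cite{Dub}]\label{Thm:main}
Let $\kappa\in(0,4]$. Let $(\Sigma,X,Y,\dots)$ be a marked bordered Riemann surface, $\gamma_0$ a simple path from $X$ to $Y$, and ${\mc Z}_0$ the $\SLE_\kappa$ partition function of its homotopy class. If ${\mc Z}_0$ is locally bounded, then ${\mc Z}_0s$ is a smooth section of $|T^{-1}\Sigma|^{\otimes h}\otimes{\mc L}^{\otimes c}$, and
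$$\Delta_{2,1}({\mc Z}_0s)=0.$$
\end{thm}
\begin{proof}
Smoothness is Proposition \ref{Prop:smooth}. Fix any surface $\Sigma$ and any local coordinate $z$ at $X$. By \eqref{eq:Pi}, the function $F(g)=(\Pi_g{\mc Z}_0)(\Sigma)$ is smooth near $\id$ in ${\mc B}$. Take $M=1$. By \eqref{eq:coef},
$$G^r=\id-rW_\tau e_1+2r^2\tau e_2+O(r^3),$$
with a deterministic bound on the error. Optional stopping gives $\E W_\tau=0$ and $\E W_\tau^2=\kappa\,\E\tau>0$. So \eqref{eq:mean} and Taylor's formula yield
$$0=\E F(G^r)-F(\id)=r^2\,\E\tau\,\Big(\frac\kappa2F''(\id)(e_1,e_1)+2F'(\id)e_2\Big)+O(r^3).$$
The expression in parentheses must vanish. By \eqref{eq:Ln} and \eqref{eq:L11}, it equals
$$s^{-1}\Big(\frac\kappa2L_{-1}^2-2L_{-2}\Big)({\mc Z}_0s)=\frac\kappa2\,s^{-1}\Delta_{2,1}({\mc Z}_0s).\qedhere$$
\end{proof}

\end{document}
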